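\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{Mthm}{Main Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}

\begin{document}
\title{Stability Thresholds of Degenerations of Projective Space.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

It is a classical fact that the Veronese surface degenerates to the cone over
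a rational normal quartic curve. A construction of Mori \cite{Mo} extends this
to all dimensions. Let $V=\{f=0\}\subset\PP^n$ be a normal hypersurface of
degree $k\geq 2$. For $t\neq 0$, the equation
\[ty=f(x_0,\dots,x_n)\]
defines a copy of $\PP^n$ in the weighted projective space
$\PP(1^{n+1},k)$. For $t=0$ it defines a cone, which we call the
\emph{Mori cone} over $V$.

Projective space has many other degenerations. The singular ones are all
K-unstable, and the stability threshold $\delta$ measures how unstable they
are. We can therefore ask how large $\delta$ can be, and what distinguishes
the Mori cones of degree $k$ from the other degenerations. In this paper, we
answer both questions for every $n$ and every $k$.

Let $\OO$ be the local ring of a smooth complex curve at a closed point, with
parameter $t$ and quotient field $K$. Let $n\geq 2$. By a
\emph{degeneration of $\PP^n$} we mean a normal scheme $\XX$, flat and
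projective over $\OO$, such that the generic fiber is $\PP^n_K$, the divisor
$-K_\XX$ is $\QQ$-Cartier and ample, and the scheme-theoretic special fiber
$X$ is normal. It is \emph{trivial} if $\XX\cong\PP^n_\OO$.

Let $H\subset\XX$ be the closure of a hyperplane. A basis of the free
$\OO$-module $H^0(\XX,H)$ defines a rational map
$X\dashrightarrow\PP^n_\CC$. We denote by $W$ the closure of its image. If
$\XX$ is not trivial, then $W\neq\PP^n_\CC$, and we put
\[k(\XX)=\text{the least degree of a hypersurface containing }W.\]
This is the degree of the first relation among the limits of the linear
forms. It is at least $2$, and for the Mori cone over $V$ it is the degree
of $V$.

The klt degenerations of $\PP^2$ were classified in \cite{Ma} and \cite{HP},
and their stability thresholds were studied in \cite{BLZ}. The canonical
degenerations of $\PP^3$ were found in \cite{ADL} and \cite{HoP}. Infinitely
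many examples in each dimension are constructed in \cite{DLT}. In arbitrary
dimension, upper bounds for $\delta$ come from the local volume inequality
$\delta(X)^n\leq\widehat{\mathrm{vol}}(x,X)/n^n$ (see \cite{BJ}). In this way
the case $k=2$ below is related to the volume gap of \cite{SS} for ordinary
double points. These local estimates do not involve $k$, and we do not use
them.

\begin{Mthm}
Let $\XX$ be a nontrivial degeneration of $\PP^n$ with special fiber $X$, and
let $k=k(\XX)$.
\begin{enumerate}
\item If $X$ is klt, then $k\leq n$ and
\[\delta(X)\leq 1-\frac{k-1}{n}.\]
If equality holds for $\delta(X)$, then $W$ is a hypersurface of degree $k$
and $X$ is the Mori cone over $W$.
\item If $X$ is lc, then $k\leq n+1$. If $k=n+1$, then $W$ is a hypersurface
of degree $n+1$ and $X$ is the Mori cone over $W$.
\end{enumerate}
\end{Mthm}

The bound for $\delta$ is attained for all $2\leq k\leq n$, and the bound in
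the second part is attained for all $n$. The examples are given in the last
section. The theorem solves an extremal problem. It does not classify the klt
degenerations of $\PP^n$, and that problem remains open for $n\geq 3$.

We close the introduction with the definitions and the standard results that
we need. The log discrepancy of a divisor $E$ with respect to a pair $(Y,B)$
is written $A(E;Y,B)$. The terms lc, klt and plt are used as in \cite{KM}.

Let $X$ be a klt Fano variety, and suppose that $\ell K_X$ is Cartier. An
\emph{$\ell$-basis type divisor} is a $\QQ$-divisor
$\frac{1}{\ell N}\sum_{i=1}^N\{s_i=0\}$, where $s_1,\dots,s_N$ is a basis of
$H^0(X,-\ell K_X)$. Let $\delta_\ell(X)$ be the infimum of the lc thresholds
of these divisors. The \emph{stability threshold} is
$\delta(X)=\lim_\ell\delta_\ell(X)$ (\cite{FO}, \cite{BJ}). By \cite{BJ},
\[\delta(X)=\inf_E\frac{A(E;X,0)}{S(E)},\]
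where $S(E)$ is the expected order of vanishing of $-K_X$ along $E$. If
$0\leq c<1$ and $B\sim_\QQ-cK_X$, then a log Fano pair $(X,B)$ is K-semistable
exactly when $A(E;X,B)\geq(1-c)S(E)$ for all $E$. In that case
\begin{equation}\label{pair}
\delta(X)\geq 1-c.
\end{equation}

\smallskip
\noindent\emph{Inversion of adjunction} (\cite[Theorem 5.50]{KM}, \cite{Ka}).
Let $Y$ be normal with $K_Y$ $\QQ$-Cartier, let $E\subset Y$ be a normal
Cartier divisor, and let $B\geq 0$ be a $\QQ$-Cartier divisor not containing
$E$. If $(E,B|_E)$ is lc (resp. klt) at a point, then $(Y,E+B)$ is lc (resp.
plt) at that point.

\smallskip
\noindent\emph{Restriction theorem} (\cite[Theorem 9.5.1]{La}).
If moreover $Y$ and $E$ are smooth, then the multiplier ideals satisfy
$\JJ(E,B|_E)\subset\JJ(Y,B)\cdot\OO_E$.

\section{Comparison with the trivial degeneration.}

Let $\XX$ be a degeneration of $\PP^n$. The special fiber $X$ is a principal
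prime divisor. Hence $-K_\XX\sim(n+1)H$, and
\[\XX=\Proj\bigoplus_{m\geq 0}H^0(\XX,mH).\]
We fix a basis $x_0,\dots,x_n$ of $H^0(\XX,H)$. It identifies the generic
fiber of $\XX$ with that of $P=\Proj\OO[x]$. The special fiber of $P$ is
denoted by $P_0$. We regard $X$ as a divisor over $P$, and $P_0$ as a divisor
over $\XX$. The center of $X$ on $P$ is $W\subset P_0$.

The $x_i$ are rational functions on $\XX$. For a form $f\in K[x]$, we put
$v(f)=\ord_Xf(x_0,\dots,x_n)$. Then
\[H^0(\XX,mH)=\{f\in K[x]_m: v(f)\geq 0\}.\]
For $f\in\OO[x]$, we write $\bar f\in\CC[x]$ for its reduction modulo $t$,
and we call $f$ \emph{primitive} if $\bar f\neq 0$. A form $f\in\OO[x]$ has
$v(f)\geq 0$, and $v(f)>0$ exactly when $\bar f$ vanishes on $W$.

\begin{Lem}\label{basic}
No hyperplane contains $W$. If $W=P_0$, then $\XX$ is trivial.
\end{Lem}
\begin{proof}
A primitive linear form is not divisible by $t$ in $H^0(\XX,H)$, so its value
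is $0$. If $W=P_0$, then every primitive form has value $0$. In that case
$H^0(\XX,mH)=\OO[x]_m$ for all $m$.
\end{proof}

In particular $v(x_i)=0$ for all $i$. Thus, for a primitive form $f$, the
number $v(f)$ is the order along $X$ of the divisor $\{f=0\}\subset P$.

For the rest of the paper, we assume that $\XX$ is not trivial. Then $X$ is
exceptional over $P$, and $P_0$ is exceptional over $\XX$. We put
\[a=A(X;P,P_0),\qquad a'=A(P_0;\XX,X),\qquad \tau=\frac{a+a'}{n+1}.\]
The next lemma is a form of the comparison of discrepancies in
\cite[Section 2]{Pa}.

\begin{Lem}\label{park}
Let $D$ be an effective $\QQ$-divisor of degree $n+1$ on $\PP^n_K$, and let
$D_P$ and $D_\XX$ be its closures in $P$ and $\XX$. Then
\[\ord_X(D_P)+\ord_{P_0}(D_\XX)=a+a'.\]
\end{Lem}
\begin{proof}
For a suitable $r$, there is a rational $r$-canonical form $\omega$ whose
divisor on $P$ is $-r(P_0+D_P)$. Put
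\[b=1+\tfrac1r\ord_X(\omega)=A(X;P,P_0+D_P)=a-\ord_X(D_P).\]
Since $\ord_X(t)=1$, the divisor of $t^{-rb}\omega$ on $\XX$ is
$-r(X+D_\XX)$. Since $\ord_{P_0}(t)=1$, we get
\[a'-\ord_{P_0}(D_\XX)=A(P_0;\XX,X+D_\XX)
=1+\tfrac1r\ord_{P_0}(t^{-rb}\omega)=-b.\qedhere\]
\end{proof}

\begin{Lem}\label{top}
Every primitive form $f$ of degree $m>0$ satisfies $v(f)\leq m\tau$. In
particular $\tau>0$. If $mH$ is Cartier and globally generated, then there is
a primitive form $G$ of degree $m$ with $v(G)=m\tau$.
\end{Lem}
\begin{proof}
Let $Z_f\subset\XX$ be the closure of $\{f=0\}\subset\PP^n_K$.
Lemma~\ref{park}, applied to $\frac{n+1}{m}\{f=0\}$, gives
\[v(f)+\ord_{P_0}(Z_f)=m\tau.\]
This proves the inequality. A nonzero form vanishing on $W$ has positive
value, so $\tau>0$.

Now take a section of $mH$ which is nonzero at the generic point of the
center of $P_0$ on $\XX$. That center lies in $X$. Hence the divisor of the
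section does not contain $X$, and it equals $Z_G$ for a primitive form $G$.
By construction $\ord_{P_0}(Z_G)=0$.
\end{proof}

We order the monomials lexicographically, with $x_0>x_1>\dots>x_n$. Bases
adapted to two models at once were used in \cite{BX}. We need one which is
adapted to the monomial order as well.

\begin{Lem}\label{basis}
For each $m$, there is an $\OO$-basis $f_1,\dots,f_N$ of $\OO[x]_m$ with the
following properties.
\begin{enumerate}
\item The forms $t^{-v(f_i)}f_i$ are an $\OO$-basis of $H^0(\XX,mH)$.
\item Every monomial of degree $m$ is the leading monomial of exactly one
$\bar f_i$.
\end{enumerate}
\end{Lem}
\begin{proof}
The theorem on elementary divisors gives a basis $f_1,\dots,f_N$ of
$\OO[x]_m$ and integers $\lambda_1\geq\dots\geq\lambda_N$ such that the forms
$t^{-\lambda_i}f_i$ are a basis of $H^0(\XX,mH)$. Both families remain bases
if we add to $f_i$ a $\CC$-linear combination of $f_1,\dots,f_{i-1}$. By such
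operations we make the leading monomials of the $\bar f_i$ distinct. Finally,
a member of a basis of $H^0(\XX,mH)$ is not divisible by $t$, so
$v(f_i)=\lambda_i$.
\end{proof}

\section{Lc thresholds on projective space.}

Let $\Delta=\sum c_i\{g_i=0\}$ be an effective $\QQ$-divisor on $\PP^n_\CC$,
and let $x^{\alpha_i}$ be the leading monomial of the form $g_i$. We call
$\sum c_i\alpha_i\in\QQ^{n+1}$ the \emph{leading exponent} of $\Delta$.
Exponents are compared coordinate by coordinate.

\begin{Prop}\label{key}
Let $k\geq 2$ be an integer. If the leading exponent of $\Delta$ is at most
$(k,1,\dots,1)$, then $(\PP^n_\CC,\Delta)$ is lc outside a hypersurface of
degree $k-1$.
\end{Prop}
\begin{proof}
Write $\Delta=\frac1r\{g=0\}$, where $g$ has leading term $x^{r\gamma}$ and
$\gamma\leq(k,1,\dots,1)$. Choose a rational $\varepsilon>0$ so small that
$(1-\varepsilon)\Delta$ is not lc at any point where $\Delta$ is not lc. Put
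$c=(1-\varepsilon)/r$. It is enough to find a nonzero form of degree $k-1$ in
the ideal $\JJ(\Aff^{n+1},c\{g=0\})$.

Choose integer weights $w_0,\dots,w_n$ for which $x^{r\gamma}$ has larger
weight than every other monomial of $g$, and let $b$ be its weight. Then
\[\Gamma(x,u)=u^b\,g(u^{-w_0}x_0,\dots,u^{-w_n}x_n)\]
is a polynomial, and $\Gamma(x,0)=x^{r\gamma}$. The multiplier ideal of
$c\{x^{r\gamma}=0\}$ is generated by the monomial
$x^{\lfloor(1-\varepsilon)\gamma\rfloor}$, which divides $x_0^{k-1}$. By the
restriction theorem, there is a polynomial
\[h(x,u)\in\JJ(\Aff^{n+1}\times\Aff^1,c\{\Gamma=0\})
\quad\text{with}\quad h(x,0)=x_0^{k-1}.\]
Since $\Gamma$ is homogeneous in $x$, so is this ideal. We may therefore
assume that $h$ is homogeneous of degree $k-1$ in $x$.

Over $u\neq 0$, a diagonal change of coordinates identifies our pair with the
product of $(\Aff^{n+1},c\{g=0\})$ and $\Aff^1\setminus\{0\}$. Hence, for
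every $u_0\neq 0$,
\[h(u_0^{w_0}x_0,\dots,u_0^{w_n}x_n,u_0)\in\JJ(\Aff^{n+1},c\{g=0\}).\]
This form has degree $k-1$, and it is nonzero for general $u_0$.
\end{proof}

\begin{Rmk}
In general coordinates, a divisor of degree $k$ has leading exponent
$(k,0,\dots,0)$. For such a divisor, Proposition~\ref{key} is the standard
statement behind the theorems of Skoda and Esnault--Viehweg (see \cite{EV}
and \cite[Section 10.1]{La}). What matters for us is that the degree of
$\Delta$ may be as large as $k+n$. Degeneration to leading terms was used to
bound lc thresholds in \cite{dFEM}.
\end{Rmk}

We return to the degeneration $\XX$, and we put $k=k(\XX)$.

\begin{Cor}\label{bound}
Let $g_1,\dots,g_s\in\OO[x]$ be primitive forms, and let $c_i\geq 0$ be
rational numbers. If the leading exponent of $\sum c_i\{\bar g_i=0\}$ is at
most $(k,1,\dots,1)$, then
\[\sum c_i\,v(g_i)\leq a.\]
\end{Cor}
\begin{proof}
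Let $B=\sum c_i\{g_i=0\}$ on $P$. No hypersurface of degree $k-1$ contains
$W$. By Proposition~\ref{key}, the pair $(P_0,B|_{P_0})$ is lc at the generic
point of $W$. By inversion of adjunction, so is $(P,P_0+B)$. The center of
$X$ is $W$, and therefore $a-\sum c_iv(g_i)=A(X;P,P_0+B)\geq 0$.
\end{proof}

We may replace $x_0,\dots,x_n$ by any other basis of their $\CC$-span. This
does not change $a$, $a'$ or $k$. In particular, we can arrange that finitely
many given nonzero forms in $\CC[x]$ are monic in $x_0$, up to scalars.

\begin{Thm}\label{cone}
We have $a\geq k\tau$. If $a=k\tau$, then $W$ is a hypersurface of degree $k$
and $X$ is the Mori cone over $W$.
\end{Thm}
\begin{proof}
Let $G$ be a primitive form of degree $m$ with $v(G)=m\tau$, as in
Lemma~\ref{top}. Choose the coordinates so that $\bar G$ is monic in $x_0$.
Corollary~\ref{bound}, applied to $G$ with coefficient $k/m$, gives
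$a\geq k\tau$. From now on, suppose that $a=k\tau$.

\smallskip
\emph{Step 1. If an irreducible form $f\in\CC[x]$ vanishes on $W$, then
$\bar G$ is a power of $f$, up to a scalar.}

We may assume that both $f$ and $\bar G$ are monic in $x_0$. Let $d=\deg f$,
and write $\bar G=f^iE$, where $f$ does not divide $E$. Suppose that $E$ is
not constant, so that $di<m$. Take an integer $j\geq m\tau$. The resultant
$R$ of $f^j$ and $E$ with respect to $x_0$ is a nonzero form in
$x_1,\dots,x_n$. We can write $R=U_1f^j+U_2E$ with forms $U_1,U_2\in\CC[x]$.
Put
\[Q=U_1f^{i+j}+U_2G.\]
This is a form with $\bar Q=f^iR\neq 0$. Since $v(f)\geq 1$, we have
$v(Q)\geq m\tau$. The exponent of $x_0$ in the leading monomial of $\bar Q$
is $di$. Thus, for a small rational $\eta>0$, the divisor
\[\frac{k-\eta di}{m}\{\bar G=0\}+\eta\{\bar Q=0\}\]
is effective and has leading exponent at most $(k,1,\dots,1)$.
Corollary~\ref{bound} gives
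\[a\geq(k-\eta di)\tau+\eta m\tau>k\tau,\]
which is a contradiction.

The ideal of $W$ is prime and nonzero. By Step 1, it contains only one
irreducible form $f$ up to a scalar. Hence $W=\{f=0\}$ and $\deg f=k$. After
scaling, $f$ and $G$ are monic in $x_0$, and $\bar G=f^q$ with $q=m/k$. Note
that $v(G)=qa$.

\smallskip
\emph{Step 2. There is a form $F\in\OO[x]_k$ with $\bar F=f$ and $v(F)=a$.}

Every lift $F\in\OO[x]_k$ of $f$ satisfies $1\leq v(F)\leq k\tau=a$. Choose
one for which $\rho=v(F)$ is largest. Dividing by a unit, we may assume that
$F$ is monic in $x_0$.

We dehomogenize all forms by putting $x_1=1$. The local ring $\OO_{P,W}$ is
regular of dimension two, with parameters $t$ and $F$. Put
\[z=F/t^\rho,\qquad Y=\Spec\OO_{P,W}[z],\qquad Y_0=\{t=0\}\subset Y.\]
Then $Y_0$ is the affine line with coordinate $z$ over the field $\CC(W)$,
and $Y$ is regular. Since $v(z)=0$, the divisor $X$ has a center $\xi$ on
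$Y$, which lies in $Y_0$. The identity
$\frac{dt}{t}\wedge\frac{dF}{F}=\frac{dt}{t}\wedge\frac{dz}{z}$ shows that
\begin{equation}\label{local}
A(X;Y,Y_0)=A(X;Y,Y_0+\{z=0\})=A(X;P,P_0+\{F=0\})=a-\rho.
\end{equation}

Suppose that $\rho<a$. Then $\xi$ is a closed point of $Y_0$. By division
with remainder, we write
\[G=F^q+c_{q-1}F^{q-1}+\dots+c_0,\]
where $c_i\in\OO[x]$ is a form of degree $k(q-i)$ whose degree in $x_0$ is
less than $k$. Put $c_q=1$. Let $t^{e_i}$ be the largest power of $t$
dividing $c_i$, with $e_i=\infty$ if $c_i=0$. If $c_i\neq 0$, then the
reduction of $t^{-e_i}c_i$ is not divisible by $f$, so it is a nonzero
element of $\CC(W)$. Put
\[\mu=\min_i(e_i+i\rho)\leq q\rho.\]
The function $t^{-\mu}G$ is regular on $Y$. Its restriction to $Y_0$ is a
nonzero polynomial $\Phi(z)$ of degree at most $q$. Let $e\leq q$ be the
order of $\Phi$ at $\xi$. Inversion of adjunction and \eqref{local} give
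\[q(a-\rho)\leq qa-\mu=\ord_X(t^{-\mu}G)\leq e(a-\rho).\]
It follows that $e=q$ and $\mu=q\rho$. Therefore $\Phi=(z-c)^q$ for some
$c\in\CC(W)$, and $\xi$ is the point $z=c$.

Now we compare the coefficients of $z^{q-1}$. We find that $t^\rho$ divides
$c_{q-1}$, and that $t^{-\rho}c_{q-1}$ restricts to $-qc$. Hence
\[F+\tfrac1qc_{q-1}=t^\rho\left(z+\tfrac1qt^{-\rho}c_{q-1}\right)\]
is a lift of $f$, and its second factor vanishes at $\xi$. Its value is
greater than $\rho$, contrary to the choice of $F$. Thus $\rho=a$.

\smallskip
\emph{Step 3. The special fiber is the Mori cone.}

The pair $(Y,Y_0)$ is plt, and $A(X;Y,Y_0)=0$ by \eqref{local}. Hence
$\ord_X=\ord_{Y_0}$. Expand an arbitrary nonzero form $g\in K[x]$ as
$g=\sum t^{e_i}b_iF^i$, where $e_i\in\mathbb{Z}$ and the $b_i$ are primitive
forms of degree less than $k$ in $x_0$. As in Step 2,
\[v(g)=\min_i(e_i+ia).\]
So $v(g)\geq 0$ exactly when $g$ is a polynomial over $\OO$ in
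$x_0,\dots,x_n$ and $y=F/t^a$. Since $t$ and $F$ are coprime, we obtain
\[\bigoplus_{j\geq 0}H^0(\XX,jH)=\OO[x,y]/(t^ay-F).\]
Therefore $X=\{f=0\}\subset\PP(1^{n+1},k)$.
\end{proof}

\section{Proof of main theorem.}

We keep the notation of the previous two sections. Since
$a+a'=(n+1)\tau$, Theorem~\ref{cone} says that
\begin{equation}\label{aprime}
a'\leq(n+1-k)\tau,
\end{equation}
and that equality forces $X$ to be the Mori cone over the hypersurface $W$ of
degree $k$.

\begin{proof}[Proof of the Main Theorem]
Suppose that $X$ is lc. Then $(\XX,X)$ is lc by inversion of adjunction, so
$a'\geq 0$. Since $\tau>0$, inequality \eqref{aprime} gives $k\leq n+1$. If
$k=n+1$, then \eqref{aprime} is an equality. This proves the second part.

Suppose that $X$ is klt. Then $(\XX,X)$ is plt. Since $P_0$ is exceptional
over $\XX$, we have $a'>0$, and hence $k\leq n$.

Let $\ell$ be sufficiently large and divisible, and put $m=(n+1)\ell$. Then
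$mH\sim-\ell K_\XX$ is Cartier and globally generated. By Serre vanishing,
\[H^0(\XX,mH)\otimes_\OO\CC=H^0(X,-\ell K_X).\]
Take $G$ of degree $m$ as in Lemma~\ref{top}, and choose the coordinates so
that $\bar G$ is monic in $x_0$. In these coordinates, take $f_1,\dots,f_N$
as in Lemma~\ref{basis}. Consider the $\QQ$-divisor
\[D=\frac{1}{\ell N}\sum_{i=1}^N\{f_i=0\}\]
of degree $n+1$ on $\PP^n_K$. By the first property in Lemma~\ref{basis},
$D_\XX|_X$ is an $\ell$-basis type divisor on $X$.

The product of all monomials of degree $m$ is $(x_0\cdots x_n)^{\ell N}$. By
the second property, $D_P|_{P_0}$ has leading exponent $(1,\dots,1)$. Thus
\[D_P|_{P_0}+\frac{k-1}{m}\{\bar G=0\}\]
has leading exponent $(k,1,\dots,1)$. Corollary~\ref{bound} gives
$\ord_X(D_P)+(k-1)\tau\leq a$. By Lemma~\ref{park}, this means that
\[\ord_{P_0}(D_\XX)\geq a'+(k-1)\tau.\]

Let $c=\lct(X,D_\XX|_X)$. By inversion of adjunction, the pair
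$(\XX,X+cD_\XX)$ is lc along $X$, so $c\cdot\ord_{P_0}(D_\XX)\leq a'$.
Consequently
\[\delta_\ell(X)\leq c\leq\frac{a'}{a'+(k-1)\tau}.\]
The right hand side does not depend on $\ell$. Since $k\geq 2$, it is a
strictly increasing function of $a'/\tau$. Passing to the limit and using
\eqref{aprime}, we get
\[\delta(X)\leq\frac{a'}{a'+(k-1)\tau}\leq\frac{n+1-k}{n}.\]
If $\delta(X)=(n+1-k)/n$, then \eqref{aprime} is an equality, and $X$ is the
Mori cone over $W$.
\end{proof}

The theorem restricts the varieties which can carry a K-semistable limit of
pairs on $\PP^n$.

\begin{Cor}\label{moduli}
Let $\XX$ be a nontrivial degeneration of $\PP^n$. Suppose that $(X,B)$ is a
K-semistable log Fano pair with $B\sim_\QQ-cK_X$. Then $k(\XX)\leq 1+nc$. If
equality holds, then $X$ is a Mori cone.
\end{Cor}
\begin{proof}
The variety $X$ is klt, and $\delta(X)\geq 1-c$ by \eqref{pair}. Both
statements now follow from the first part of the Main Theorem.
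\end{proof}

\section{Examples.}

The first two examples show that the bounds are sharp. For the first one, we
need the following result on cones.

\begin{Lem}\label{LZ}
Let $V$ be a K-semistable klt Fano variety of dimension $n-1$, and let $L$ be
an ample Cartier divisor with $-K_V\sim_\QQ rL$, where $0<r\leq n$. Let $X$
be the projective cone over $(V,L)$, and let $V_\infty$ be its divisor at
infinity. Then $(X,(1-\frac rn)V_\infty)$ is a K-semistable log Fano pair.
\end{Lem}
\begin{proof}
See \cite[Proposition 2.11]{LZ}.
\end{proof}

\begin{Ex}
Let $2\leq k\leq n$, and let $V=\{f=0\}\subset\PP^n$ be a K-semistable Fano
hypersurface of degree $k$. For instance, we can take the Fermat hypersurface,
which is K\"ahler--Einstein by \cite{Ti}. Let
\[\XX=\{ty=f\}\subset\PP(1^{n+1},k)\times\Spec\OO.\]
Then $k(\XX)=k$, and $X$ is the projective cone over $(V,\OO_V(k))$. In
Lemma~\ref{LZ} we have $r=(n+1-k)/k$ and
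$V_\infty\sim_\QQ-\frac{k}{n+1}K_X$. Hence
\[\Big(1-\frac rn\Big)V_\infty\sim_\QQ-\frac{k-1}{n}K_X.\]
By \eqref{pair} and the Main Theorem, $\delta(X)=1-\frac{k-1}{n}$. The same
pair gives equality in Corollary~\ref{moduli}.
\end{Ex}

\begin{Ex}
Let $V\subset\PP^n$ be a smooth hypersurface of degree $n+1$. The blow-up of
the vertex resolves the Mori cone over $V$, and the exceptional divisor has
log discrepancy $0$. This gives an lc degeneration with $k=n+1$.
\end{Ex}

For a well-formed weighted projective space, the toric formula of \cite{BJ}
reads
\[\delta\big(\PP(a_0,\dots,a_n)\big)=\frac{(n+1)\min_ia_i}{a_0+\dots+a_n}.\]

\begin{Ex}
A Mori cone need not attain the bound. The Mori cone over a quadric of rank
three in $\PP^3$ is $\PP(1,1,2,4)$. Here $k=2$ and $\delta=\frac12$, while the
bound is $\frac23$.
\end{Ex}

\begin{Ex}
The image $W$ can be a smooth hypersurface even though $X$ is not a Mori
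cone. The surface $X=\PP(1,4,25)$ is a degeneration of $\PP^2$ (\cite{Ma},
\cite{HP}), and $H$ restricts to $\OO_X(10)$. Let $u$ and $w$ be the
coordinates of weights $1$ and $4$. The limits of the linear forms are spanned
by $u^{10}$, $u^6w$ and $u^2w^2$, so $W$ is a smooth conic. We have
$\delta(X)=\frac1{10}$. The Mori cone over the same conic is $\PP(1,1,4)$, and
it has $\delta=\frac12$.
\end{Ex}

\end{document}
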